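\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\title[Wall crossing and subregular character formulas]{Wall crossing and subregular character formulas for modules over affine Lie algebras}
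\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hg$ be the affine Lie algebra of a simply laced simple Lie algebra of rank at least two. Bezrukavnikov, Kac and Krylov found explicit characters for the irreducible $\hg$-modules attached to the subregular cell, some of which had been conjectured by Kac and Wakimoto. We give a short proof of their formulas, in all of the types $A$, $D$, $E$, for regular and singular weights.

The proof uses neither the Kazhdan--Lusztig character formula nor Hecke algebras, cells or geometry. The positivity of wall crossing and the braid relation force a linear recursion on the coefficients of these characters, and the recursion is solved by inspection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\hg$ be the affine Lie algebra associated with a simple Lie algebra $\fg$, and let $\hW$ be its Weyl group. Away from the critical level, the character of an irreducible highest weight $\hg$-module is an integral combination of characters of Verma modules. A deep theorem of Kashiwara and Tanisaki (see \cite[Theorem 1.1]{KT} and the references there) expresses the coefficients through Kazhdan--Lusztig polynomials, which rarely have a closed form.

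Kac and Wakimoto \cite{KW} proved closed formulas at level $-1$ in types $A$ and $C$, and conjectured formulas at small negative levels for $D_4$, $E_6$, $E_7$, $E_8$. Bezrukavnikov, Kac and Krylov \cite{BKK} placed the simply laced examples in a larger family, indexed by a left cell inside the subregular cell of $\hW$, and computed all characters in this family. Their formulas are Theorems~\ref{thm_DE} and~\ref{thm_A} below. The purpose of this note is to prove them by elementary means.

\subsection{Earlier proofs}
The proof in \cite{BKK} has three stages. The Kashiwara--Tanisaki theorem reduces the problem to the canonical basis of the anti-spherical module. The results of \cite{Be,BM} realize this basis by complexes of coherent sheaves on the Springer resolution. The classes of these complexes are then computed over the subregular orbit. Krylov and Suzuki \cite{KrS} extended this method to the non-simply laced types.

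In types $D$ and $E$, Kim and Suzuki \cite{KiS} gave a purely algebraic computation of the relevant values of inverse Kazhdan--Lusztig polynomials. This removes the last two stages, but the first is still needed to obtain a character from those values. We remove the first stage as well, and treat type $A$ at the same time.

\subsection{Characters via wall crossing}
The group $\hW$ acts on the completed Grothendieck group of a regular integral block, and $\Theta_j=1+s_j$ is the operator of crossing the $j$th wall. Translation functors show that $\Theta_j$ sends an irreducible class to a nonnegative combination of irreducible classes, and they tell us which irreducible classes it kills. For the subregular classes these two facts and the relation $s_js_ks_j=s_ks_js_k$ determine the action of $\hW$ completely (Lemma~\ref{lem_edge} and Proposition~\ref{prop_graph}). Comparing coefficients of Verma modules then gives a recursion with a unique solution.

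The ingredients are classical. Translation functors are due to Jantzen \cite{Ja}; for Kac--Moody algebras see \cite{DGK}, \cite{Ne} and \cite[Section~3]{KT}. Lemma~\ref{lem_edge} is a Grothendieck group form of the rank two argument behind the generalized $\tau$-invariant of Jantzen and Vogan \cite{Ja,Vo}, whose combinatorial counterpart is the star operation of \cite{KL}. The representation of $\hW$ that appears is Lusztig's subregular cell representation \cite{Lu}, enlarged by one dimension as in \cite{BKK,KrS}. The solutions of the recursion are read off from the modules $\hh$ and $\hh_{\infty,\Z}$ of \cite{BKK}. What we add is the observation that the rank two argument alone yields the character formulas. No result of \cite{BKK} is used.

\subsection{Structure of the paper}
Section~\ref{sec_results} fixes notation and states the formulas. Section~\ref{sec_O} records the translation principle. Section~\ref{sec_subreg} contains the main argument, which leads to the recursion. We solve it for types $D$, $E$ in Section~\ref{sec_DE} and for type $A$ in Section~\ref{sec_A}. Section~\ref{sec_gen} contains some complements. Appendix~\ref{app} proves the translation principle in the form we need, so that the only outside results used are the Kac--Kazhdan theorem, the block decomposition of category $\CO$, and textbook facts from \cite{Kac,BB}.

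\section{Affine Lie algebras and their subregular modules}\label{sec_results}

\subsection{Notation \cite{Kac}}

\subsubsection{The algebra $\hg$ and its Weyl group}
Throughout, $\fg$ is $\mathfrak{sl}_n$ ($n\geqslant 3$) or of type $D$ or $E$. It has Cartan subalgebra $\mathfrak h$, Weyl group $W$, coroot lattice $Q^\vee$, highest root $\theta$ and dual Coxeter number $h^\vee$. The Cartan subalgebra of $\hg$ is $\hh=\mathfrak h\oplus\mathbb CK\oplus\mathbb Cd$, and the invariant form is normalized by $(\theta,\theta)=2$.

Let $\hI=\{0,1,\ldots,r\}$ be the affine Dynkin diagram. We write $\alpha_j$, $\alpha_j^\vee$, $\La_j$, $s_j$ ($j\in\hI$) for the simple roots, simple coroots, fundamental weights and simple reflections. Thus $\alpha_0=\delta-\theta$, $\langle\alpha_j,d\rangle=\delta_{j,0}$ and $\langle\La_j,d\rangle=0$. For $j\neq k$ the product $s_js_k$ has order $3$ if $j,k$ are adjacent, and order $2$ otherwise.

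We have $\hW=Q^\vee\rtimes W$, and $t_\gamma$ denotes the translation by $\gamma\in Q^\vee$. Our conventions are such that $s_0=t_{\theta^\vee}s_\theta$ and
\begin{equation}\label{eq_d}
t_\gamma(d)=d+\gamma-\tfrac12|\gamma|^2K,\qquad u(d)=d\quad(u\in W).
\end{equation}
Let $\ell$ be the length, $\prec$ the Bruhat order, and $\eps(w)=(-1)^{\ell(w)}$. Note that $\eps(t_\gamma)=1$.

\subsubsection{Highest weight modules}
Let $M(\La)$ and $L(\La)$ be the Verma module and the irreducible module of highest weight $\La\in\hh^*$; the level of $\La$ is $\La(K)$. Put $\hrho=\sum_j\La_j$ and $w\circ\La=w(\La+\hrho)-\hrho$. The Weyl denominator $\hR$ satisfies $\hR\ch M(\La)=e^{\La+\hrho}$.

A weight is \emph{integral} if its values on all $\alpha_j^\vee$ are integers, and \emph{dominant} if these integers are nonnegative. Write $\hW_\la$ for the stabilizer of $\la$ under $\circ$. Let $\CC$ be the set of $\la$ such that $\la+\hrho$ is dominant and of positive level. For $\la\in\CC$ the group $\hW_\la$ is finite and is generated by simple reflections. For example, $0$ and $-\La_j$ lie in $\CC$, with stabilizers $\{1\}$ and $\{1,s_j\}$.

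\subsubsection{The elements $w_i$}
Let $\CT$ be the set of paths $i=(j_0,j_1,\ldots,j_l)$ in the Dynkin diagram such that $l\geqslant0$, $j_0=0$ and $j_{m+1}\neq j_{m-1}$ for $0<m<l$. Put
\[
[i]=j_l,\qquad w_i=s_{j_l}\cdots s_{j_1}s_{j_0}.
\]
We write $i\sim k$ if one of the two paths is the other with its last vertex removed. This makes $\CT$ a tree, the universal cover of the diagram: the map $k\mapsto[k]$ is a bijection from the neighbors of $i$ onto the neighbors of $[i]$. The path $(0)$ is denoted by $0$.

In types $D$ and $E$ the diagram is itself a tree, so $\CT=\hI$. For $\mathfrak{sl}_n$ it is a cycle. Then $\CT=\Z$, the vertex $[i]$ is the residue of $i$ modulo $n$, and
\[
w_i=s_{[i]}s_{[i-1]}\cdots s_1s_0\quad(i\geqslant0),\qquad
w_i=s_{[i]}s_{[i+1]}\cdots s_{[-1]}s_0\quad(i<0),
\]
as in \cite[Lemma 6.1]{BKK}.

\subsection{Main results}
In both theorems we make the following assumption.
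\begin{itemize}
\item[$(*)$] The weight $\la+\hrho$ is dominant integral, $i\in\CT$, the element $w_i$ is the longest one in $\hW_\la w_i$, and $\La=w_i^{-1}\circ\la$.
\end{itemize}
It implies that $\hW_\la\neq\hW$, so $\la\in\CC$. In \cite{BKK} it is also assumed that $\La$ is dominant for $\fg$; we will not need this.

\subsubsection{Types $D$ and $E$}

\begin{Thm}[{\cite[Theorem 2.9]{BKK}}]\label{thm_DE}
If $\fg$ is of type $D_n$ $(n\geqslant4)$, $E_6$, $E_7$ or $E_8$ and $(*)$ holds, then
\[
\hR\ch L(\La)=\sum_{u\in W}\eps(uw_i)\sum_{\gamma\in Q^\vee}
\Big\langle\La_i,\gamma+\frac{|\gamma|^2}{2}K\Big\rangle\,e^{ut_\gamma w_i(\La+\hrho)}.
\]
\end{Thm}

\subsubsection{Type $A$}
For $\fg=\mathfrak{sl}_n$ the lattice $Q^\vee$ consists of the vectors in $\bigoplus_{k=1}^n\Z\epsilon_k$ whose coordinates $\langle\epsilon_k,\gamma\rangle$ have sum zero. For $i,a\in\Z$ and $1\leqslant k\leqslant n$ put
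\[
z_i(a\epsilon_k)=
\begin{cases}
\phantom{-}\#\{l\in k+n\Z\mid l\leqslant i,\ 0<l\leqslant an\}&\text{if }a\geqslant0,\\
-\#\{l\in k+n\Z\mid l\leqslant i,\ an<l\leqslant 0\}&\text{if }a\leqslant0.
\end{cases}
\]

\begin{Thm}[{\cite[Theorem 2.16]{BKK}}]\label{thm_A}
If $\fg=\mathfrak{sl}_n$ $(n\geqslant3)$ and $(*)$ holds, then
\[
\hR\ch L(\La)=-\sum_{u\in W}\eps(uw_i)\sum_{\gamma\in Q^\vee}
\Big(\sum_{k=1}^n z_i(-\langle\epsilon_k,\gamma\rangle\epsilon_k)\Big)e^{ut_\gamma w_i(\La+\hrho)}.
\]
\end{Thm}

\section{Category $\CO$ for $\hg$ and wall crossing}\label{sec_O}

\subsection{Classes of irreducible modules}
Let $\CK$ be the group of all formal sums $\sum_{w\in\hW}c_wM_w$ with $c_w\in\Z$; infinite sums are allowed. The group $\hW$ acts on $\CK$ by $yM_w=M_{yw}$, and we set $\Theta_j=1+s_j$. For an integral weight $\la$ of level greater than $-h^\vee$ put
\[
\chi_\la\Big(\sum_wc_wM_w\Big)=\sum_wc_we^{w^{-1}(\la+\hrho)},
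\]
so that $\chi_\la(M_w)=\hR\ch M(w^{-1}\circ\la)$.

The Kac--Kazhdan theorem \cite[Theorem 2]{KK}, applied to the orbit of $0$, says that the irreducible subquotients of $M(w^{-1}\circ0)$ are exactly the modules $L(v^{-1}\circ0)$ with $v\succcurlyeq w$. Hence the unitriangular system
\begin{equation}\label{eq_KK}
M_w=\sum_{v\succcurlyeq w}\,[M(w^{-1}\circ0):L(v^{-1}\circ0)]\,L_v
\end{equation}
defines elements $L_v\in\CK$. They satisfy $\chi_0(L_v)=\hR\ch L(v^{-1}\circ0)$ and
\begin{equation}\label{eq_tri}
L_v=M_v+\big(\text{terms $M_w$ with }\ell(w)>\ell(v)\big).
\end{equation}
Every element of $\CK$ has a unique, possibly infinite, expansion $\sum_va_vL_v$ with $a_v\in\Z$. We call it \emph{positive} if all $a_v\geqslant0$.

\subsection{The translation principle}
The next statement is standard; a full proof is given in Appendix~\ref{app}.

\begin{Prop}\label{prop_transl}
Let $v\in\hW$.
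\begin{enumerate}
\item[$(a)$] For $\la\in\CC$ we have $\chi_\la(L_v)=\hR\ch L(v^{-1}\circ\la)$ if $v$ is the longest element of $\hW_\la v$, and $\chi_\la(L_v)=0$ otherwise.
\item[$(b)$] For $j\in\hI$ the element $\Theta_jL_v$ is positive. Hence $\Theta_j$ preserves positivity.
\end{enumerate}
\end{Prop}

\begin{Cor}\label{cor_ker}
Let $j\in\hI$.
\begin{enumerate}
\item[$(a)$] $\Theta_j\sum_va_vL_v=0$ if and only if $a_v=0$ for all $v$ with $s_jv\prec v$.
\item[$(b)$] If $X,Y$ are positive and $\Theta_j(X+Y)=\Theta_jL_v$ for some $v$, then $\Theta_jX=0$ or $\Theta_jY=0$.
\end{enumerate}
\end{Cor}

\begin{proof}
The maps $\Theta_j$ and $\chi_{-\La_j}$ have the same kernel, given by the equations $c_w+c_{s_jw}=0$. By Proposition~\ref{prop_transl}$(a)$, the map $\chi_{-\La_j}$ kills the $L_v$ with $s_jv\succ v$ and sends the others to $\hR$ times the characters of distinct irreducible modules. This proves $(a)$.

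For $(b)$, apply $(a)$ to $X+Y-L_v$. It shows that the coefficients in $X+Y$ of the $L_y$ with $s_jy\prec y$ add up to at most $1$. So one of $X$, $Y$ contains no such $L_y$.
\end{proof}

\section{Wall crossing for the subregular modules}\label{sec_subreg}

\subsection{The action of $\hW$}
The word defining $w_i$ has no two equal consecutive letters and admits no braid or commutation move. By the word property of Coxeter groups \cite[Theorem 3.3.1]{BB}, it is the unique reduced word for $w_i$. Thus $s_jw_i\prec w_i$ if and only if $j=[i]$, and Corollary~\ref{cor_ker}$(a)$ gives
\begin{equation}\label{eq_tau}
\Theta_jL_{w_i}=0\quad\Longleftrightarrow\quad j\neq[i].
\end{equation}

\begin{Lem}\label{lem_edge}
If $i\sim k$, then $\Theta_{[k]}\Theta_{[i]}L_{w_i}=\Theta_{[k]}L_{w_k}$.
\end{Lem}

\begin{proof}
Put $A=\Theta_{[i]}$, $B=\Theta_{[k]}$, $X=L_{w_i}$, $Y=L_{w_k}$. We prove both $BAX=BY$ and $ABY=AX$, so we may assume that $k$ is the longer path, that is, $w_k=s_{[k]}w_i\succ w_i$.

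The braid relation reads $ABA-A=BAB-B$. Since $BX=AY=0$ by \eqref{eq_tau}, it gives
\[
ABAX=AX,\qquad BABY=BY.
\]
In particular $BAX\neq0$, because $AX\neq0$.

By \eqref{eq_tri}, the element $BY$ is $M_{w_i}$ plus terms of greater length, so $X$ occurs in it with coefficient $1$. As $BY$ is positive, $BY=X+N$ with $N$ positive. Therefore
\[
B(AX+AN)=BABY=BY.
\]
Both $AX$ and $AN$ are positive and $BAX\neq0$, so $BAN=0$ by Corollary~\ref{cor_ker}$(b)$. Thus $BAX=BY$, and applying $A$ gives $AX=ABY$.
\end{proof}

Set $S=\sum_w\eps(w)M_w$. An element killed by all $\Theta_j$ is a multiple of $S$.

\begin{Prop}\label{prop_graph}
For every $i\in\CT$,
\[
\Theta_{[i]}L_{w_i}=2L_{w_i}+\sum_{k\sim i}L_{w_k}+\delta_{i,0}\,S.
\]
\end{Prop}

\begin{proof}
Let $D=\Theta_{[i]}L_{w_i}-2L_{w_i}-\sum_{k\sim i}L_{w_k}$. We use \eqref{eq_tau} to check that $\Theta_jD=0$ for all $j$.
\begin{itemize}
\item If $j=[i]$, this follows from $\Theta_j^2=2\Theta_j$.
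\item If $j$ is adjacent to $[i]$, then $j=[k]$ for exactly one $k\sim i$, and $\Theta_jD=\Theta_{[k]}\Theta_{[i]}L_{w_i}-\Theta_{[k]}L_{w_k}$ vanishes by Lemma~\ref{lem_edge}.
\item Otherwise $\Theta_j$ commutes with $\Theta_{[i]}$ and kills each term of $D$.
\end{itemize}
So $D=cS$, where $c$ is the coefficient of $M_1$ in $D$. By \eqref{eq_tri}, $c$ equals the coefficient of $M_{s_{[i]}}$ in $L_{w_i}$, which is $\delta_{i,0}$.
\end{proof}

\subsection{The recursion}

\begin{Cor}\label{cor_rec}
Suppose that functions $f_i\colon\hW\to\Z$ $(i\in\CT)$ satisfy $f_i(1)=0$ and
\begin{equation}\label{eq_rec}
f_i(s_jw)-f_i(w)=
\begin{cases}
\delta_{i,0}-2f_i(w)+\sum_{k\sim i}f_k(w)&\text{if }j=[i],\\
0&\text{if }j\neq[i].
\end{cases}
\end{equation}
Then, under the assumption $(*)$,
\begin{equation}\label{eq_char}
\hR\ch L(\La)=\sum_{u\in W}\eps(uw_i)\sum_{\gamma\in Q^\vee}f_i(t_{-\gamma}u^{-1})\,e^{ut_\gamma w_i(\La+\hrho)}.
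\end{equation}
\end{Cor}

\begin{proof}
Write $L_{w_i}=\sum_w\eps(ww_i)m_i(w)M_w$. Then $m_i(1)=0$ by \eqref{eq_tri}. Take the coefficient of $M_w$ in Proposition~\ref{prop_graph} and in \eqref{eq_tau}. Since $\eps(w_k)=-\eps(w_i)$ for $k\sim i$ and $\eps(w_0)=-1$, we find that the $m_i$ satisfy \eqref{eq_rec}. Hence $m_i(w)=f_i(w)$ for all $i$, by induction on $\ell(w)$. Proposition~\ref{prop_transl}$(a)$ now gives
\begin{equation}\label{eq_char0}
\hR\ch L(\La)=\sum_{w\in\hW}\eps(ww_i)f_i(w)\,e^{w^{-1}(\la+\hrho)}.
\end{equation}
Substitute $w^{-1}=ut_\gamma$ and $\la+\hrho=w_i(\La+\hrho)$.
\end{proof}

\section{The case of types $D$ and $E$}\label{sec_DE}

\begin{proof}[Proof of Theorem~\ref{thm_DE}]
Here $\CT=\hI$. Define $f_i(w)=\langle\La_i,d-w(d)\rangle$, so that $w(d)=d-\sum_if_i(w)\alpha_i^\vee$ and $f_i(1)=0$. We have
\[
s_jw(d)=w(d)-\langle\alpha_j,w(d)\rangle\alpha_j^\vee,\qquad
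\langle\alpha_j,w(d)\rangle=\delta_{j,0}-2f_j(w)+\sum_{k\sim j}f_k(w),
\]
and this is \eqref{eq_rec}. By \eqref{eq_d}, $f_i(t_{-\gamma}u^{-1})=\langle\La_i,\gamma+\frac12|\gamma|^2K\rangle$. So \eqref{eq_char} is the required formula.
\end{proof}

\section{The case of type $A$}\label{sec_A}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Here $\CT=\Z$. The group $\hW=Q^\vee\rtimes S_n$ acts on $\Z$ by
\[
u(k+mn)=u(k)+mn,\qquad t_\gamma(k+mn)=k+(m+\langle\epsilon_k,\gamma\rangle)n\qquad(1\leqslant k\leqslant n).
\]
The reflection $s_j$ exchanges $l$ and $l+1$ for every $l\equiv j\pmod n$. Let $\eta$ be the indicator function of $\Z_{\leqslant0}$, and define
\[
g_w(l)=\eta(l)-\eta(w^{-1}l),\qquad f_i(w)=\sum_{l\leqslant i}g_w(l).
\]
Each $g_w$ has finite support, and $f_i(1)=0$.

The function $g_{s_jw}(l)-g_w(l)=\eta(w^{-1}l)-\eta(w^{-1}s_jl)$ changes sign under $l\mapsto s_jl$. Hence its sum over $l\leqslant i$ is zero if $j\neq[i]$. If $j=[i]$, only the term $l=i$ fails to cancel, and
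\begin{align*}
f_i(s_jw)-f_i(w)&=\eta(w^{-1}i)-\eta(w^{-1}(i+1))=\delta_{i,0}-g_w(i)+g_w(i+1)\\
&=\delta_{i,0}-2f_i(w)+f_{i-1}(w)+f_{i+1}(w).
\end{align*}
Thus \eqref{eq_rec} holds.

Now let $w^{-1}=ut_\gamma$. Fix $k\in\{1,\ldots,n\}$ and put $a=-\langle\epsilon_k,\gamma\rangle$. Since $u$ preserves $\Z_{\leqslant0}$, we have $g_w(l)=\eta(l)-\eta(l-an)$ for $l\in k+n\Z$. This equals $-1$ if $0<l\leqslant an$, equals $1$ if $an<l\leqslant0$, and is zero otherwise. Summing over $l\leqslant i$ and over $k$, we get
\[
f_i(t_{-\gamma}u^{-1})=-\sum_{k=1}^nz_i(-\langle\epsilon_k,\gamma\rangle\epsilon_k).
\]
So \eqref{eq_char} is the required formula.
\end{proof}

\section{Complements and generalizations}\label{sec_gen}

Nothing in this section is needed for the main theorems.

\subsection{Other left cells}
In Section~\ref{sec_subreg} the paths may start at any fixed vertex $j$ in place of $0$. The proofs are unchanged, and \eqref{eq_char0} holds with $\delta_{i,0}$ replaced by $\delta_{i,j}$ in \eqref{eq_rec}. To solve this recursion in types $D$, $E$, replace $d$ by an element $x\in\hh$ with $\langle\alpha_k,x\rangle=\delta_{k,j}$; this is the case treated in \cite{KiS}. In type $A$, replace $\Z_{\leqslant0}$ by $\Z_{\leqslant j}$.

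Lemma~\ref{lem_edge} uses that $s_{[i]}s_{[k]}$ has order $3$, so the argument as it stands does not cover the non-simply laced results of \cite{KrS}. It also says nothing about the coherent sheaves constructed in \cite{BKK}.

\subsection{The formula of Kac and Wakimoto}
Let $\fg$ be of type $D$ or $E$, and let $\la\in\CC$ have $\hW_\la=\{1,s_i\}$. Averaging the terms $w$ and $s_iw$ in \eqref{eq_char0} gives
\[
\hR\ch L(w_i^{-1}\circ\la)=-\frac12\sum_{w\in\hW}\eps(ww_i)\langle\alpha_i,w(d)\rangle e^{w^{-1}(\la+\hrho)}.
\]
Suppose that $y\in\hW$ satisfies $y^{-1}(\alpha_i)=\alpha-\delta$ for a positive root $\alpha$ of $\fg$, and put $\La'=y^{-1}\circ\la$. The substitution $w^{-1}=ut_\gamma y^{-1}$ yields
\[
\eps(yw_i)\,\hR\ch L(w_i^{-1}\circ\la)=\frac12\sum_{u\in W}\eps(u)\sum_{\gamma\in Q^\vee}(\langle\alpha,\gamma\rangle+1)e^{ut_\gamma(\La'+\hrho)}.
\]
The right side is the expression for $\hR\ch L(\La')$ proposed in \cite[Section 3]{KW}. For $y=w_i$ we recover \cite[Proposition 2.13]{BKK}. If $\La'\neq w_i^{-1}\circ\la$, the expression belongs, up to sign, to a different module. So it does not give the character for the weights 5)--7) of \cite[Example 2.6]{BKK}, which were left open there.

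\appendix

\section{Basic facts about translation functors}\label{app}

We prove Proposition~\ref{prop_transl} by Jantzen's arguments \cite{Ja}; compare \cite[Section~3]{KT}. Tensoring with a one-dimensional module $L(x\delta)$ multiplies both sides of part $(a)$ by $e^{x\delta}$. So we may assume that all weights take integer values on $d$, and then all inner products below are real.

\subsection{Translation of Verma modules}
We work in the category $\CO$ of \cite[Chapter 9]{Kac}. It is closed under tensor products. Its usual duality commutes with tensor products and fixes the irreducible modules. We use three further facts.
\begin{enumerate}
\item[(F1)] A module $N\in\CO$ with integral weights and of level greater than $-h^\vee$ is a direct sum $\bigoplus_{\mu\in\CC}\pr_\mu N$, where the irreducible subquotients of $\pr_\mu N$ have highest weights in $\hW\circ\mu$ \cite[Theorem 5.7]{DGK}.
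\item[(F2)] An integral weight of positive level is conjugate to a unique dominant weight. If $b$ is dominant and $y\in\hW$, then $b-yb$ is a nonnegative combination of simple roots \cite[Propositions 3.12 and 5.8]{Kac}.
\item[(F3)] If $\xi$ is dominant, then every weight $\nu$ of $L(\xi)$ satisfies $|\nu|^2\leqslant|\xi|^2$ \cite[Proposition 11.4]{Kac}.
\end{enumerate}

Let $\la,\mu\in\CC$ with $\mu(K)>\la(K)$, and let $\xi$ be the dominant weight conjugate to $\mu-\la$. The functor $T_\la^\mu N=\pr_\mu(N\otimes L(\xi))$ on modules of level $\la(K)$ is exact and commutes with duality.

\begin{Lem}\label{lem_Verma}
The module $T_\la^\mu M(w\circ\la)$ has a filtration whose factors are the $M(w\circ\mu')$ with $\mu'\in\hW_\la\circ\mu$, each occurring once.
\end{Lem}

\begin{proof}
By the tensor identity and the $\hW$-invariance of $\ch L(\xi)$, the module $M(w\circ\la)\otimes L(\xi)$ has an increasing filtration with factors $M(w\circ(\la+\nu))$. Here $\nu$ runs over the weights of $L(\xi)$, with multiplicity. Put $a=\la+\hrho$ and $b=\mu+\hrho$. A factor survives under $\pr_\mu$ exactly when $\nu=yb-a$ for some $y\in\hW$. For $y\in\hW_\la$ the weight $yb-a=y(b-a)$ is conjugate to $\xi$, so it has multiplicity one. It remains to see that if $\nu=yb-a$ is a weight of $L(\xi)$, then $yb\in\hW_\la b$.

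Let $J=\{j\mid(a,\alpha_j)=0\}$. Multiplying $y$ on the left by an element of $\hW_\la$, we may assume that $(yb,\alpha_j)\geqslant0$ for $j\in J$. By (F3),
\[
|\xi|^2\geqslant|yb-a|^2=|\xi|^2+2(a,b-yb).
\]
By (F2) this forces $b-yb\in\sum_{j\in J}\Z_{\geqslant0}\alpha_j$. Then $(yb,\alpha_k)\geqslant(b,\alpha_k)\geqslant0$ for $k\notin J$. So $yb$ is dominant, and $yb=b$.
\end{proof}

The series $\hR\ch T_\la^\mu N$ is the part of $\hR\ch N\cdot\ch L(\xi)$ with exponents in $\hW(\mu+\hrho)$. Therefore the lemma shows that, for $X\in\CK$,
\begin{equation}\label{eq_T}
\hR\ch N=\chi_\la(X)\quad\Longrightarrow\quad\hR\ch T_\la^\mu N=\sum_{\mu'\in\hW_\la\circ\mu}\chi_{\mu'}(X).
\end{equation}

\subsection{Translation of irreducible modules}
Suppose that $\hW_\la\subset\hW_\mu$. Then the sum in \eqref{eq_T} is just $\chi_\mu(X)$. Moreover, $T_\la^\mu L(w\circ\la)$ is a self-dual quotient of $T_\la^\mu M(w\circ\la)=M(w\circ\mu)$, so
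\begin{equation}\label{eq_simple}
T_\la^\mu L(w\circ\la)\ \text{is either $0$ or $L(w\circ\mu)$}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_transl}]
$(a)$ First consider $\mu\in\CC$ of positive level. By \eqref{eq_T} and \eqref{eq_simple} for $T_0^\mu$, each $\chi_\mu(L_y)$ is either $0$ or $\hR\ch L(y^{-1}\circ\mu)$. Let $v$ be the longest element of $\hW_\mu v$. By \eqref{eq_tri}, $e^{v^{-1}(\mu+\hrho)}$ has coefficient $1$ in $\chi_\mu(L_v)$, so the second alternative holds for $v$. Any other $y\in\hW_\mu v$ satisfies $y\prec v$, so both $L_y$ and $L_v$ occur in the expansion \eqref{eq_KK} of $M_y$. Apply $\chi_\mu$ to this expansion. Since $L(v^{-1}\circ\mu)$ occurs only once in $M(y^{-1}\circ\mu)=M(v^{-1}\circ\mu)$, we get $\chi_\mu(L_y)=0$.

For arbitrary $\la\in\CC$, define $\mu$ by $\mu+\hrho=(h^\vee+1)(\la+\hrho)$. Then $\mu(K)>\max(0,\la(K))$ and $\hW_\mu=\hW_\la$. So $\chi_\la$ and $\chi_\mu$ have the same kernel, which gives the vanishing assertion for $\la$. Now let $v$ be the longest element of $\hW_\la v$, and choose $X\in\CK$ with $\chi_\la(X)=\hR\ch L(v^{-1}\circ\la)$. Then $\chi_\mu(X)\neq0$. By \eqref{eq_T} and \eqref{eq_simple},
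\[
\chi_\mu(X)=\hR\ch L(v^{-1}\circ\mu)=\chi_\mu(L_v).
\]
Hence $\chi_\la(X)=\chi_\la(L_v)$.

$(b)$ By $(a)$ we have $\chi_{-\La_j}(L_v)=\hR\ch N$, where $N$ is irreducible or zero. By \eqref{eq_T},
\[
\hR\ch T_{-\La_j}^0N=\chi_0(L_v)+\chi_{s_j\circ0}(L_v)=\chi_0(\Theta_jL_v).
\]
Thus the coefficient of $L_y$ in $\Theta_jL_v$ is the multiplicity of $L(y^{-1}\circ0)$ in $T_{-\La_j}^0N$, which is nonnegative.
\end{proof}

\end{document}
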